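\documentclass[12pt,fleqn]{amsart}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rank}{rank}
\newcommand{\rot}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A universal cycle for the $k$-permutations of a multiset]
{A loopless and decodable universal cycle \\ for the $k$-permutations of a multiset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ruskey and Williams constructed a universal cycle for the $(n-1)$-permutations of an $n$-set that can be generated looplessly and ranked efficiently. They asked whether the same can be done for $k$-permutations, and for multisets. We answer both questions with one construction. For every multiset of size $n$ and every $k<n$, we give an explicit universal cycle for its $k$-permutations. The cycle is generated in constant worst-case time per symbol with $O(k)$ words of working space, and it is ranked and unranked in polynomial time. For a set, the rank is given by an explicit sum that takes $O(k^2)$ arithmetic operations to evaluate, whatever the value of $n$.
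\end{abstract}

\maketitle

\section{Introduction and motivation}

A universal cycle, in the sense of Chung, Diaconis and Graham \cite{CDG}, packs a family of strings into one circular string in which each of them occurs exactly once. Existence usually follows from the fact that some graph is Eulerian. Since that graph is exponentially large, anyone who wants to use the cycle needs two more things.

\begin{itemize}
\item \textbf{Generation.} The symbols should be produced quickly and in little space. Ideally the algorithm is \emph{loopless}: the time between successive symbols is bounded by a constant.
\item \textbf{Decoding.} We should be able to find the position of a given string (\emph{ranking}) and the string at a given position (\emph{unranking}) without walking around the cycle.
\end{itemize}

Let $M$ be a multiset of size $n$ with $n_c\ge1$ copies of the symbol $c$, for $c=0,1,\ldots,t-1$. A \emph{$k$-permutation} of $M$ is a string of length $k$ in which each $c$ occurs at most $n_c$ times. For example, each of the thirty $4$-permutations of $\{0,0,1,1,2\}$ occurs once in the circular string
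\begin{equation}\label{eq:example}
0011\ 0211\ 0021\ 01\ 0121\ 0012\ 0102\ 0112 .
\end{equation}
Several familiar families are special cases. If every $n_c=1$ we have the $k$-permutations of an $n$-set. If $k=n-1$ we have the permutations of $M$ in \emph{shorthand}, that is, with the redundant last symbol left off. If $t=2$ we have the bitstrings whose weight lies in a given range, and if every $n_c\ge k$ a universal cycle is a de Bruijn cycle.

For sets, Jackson \cite{Jackson} proved that universal cycles exist when $k<n$. Answering a request of Knuth, Ruskey and Williams \cite{RW} gave an explicit one for $k=n-1$, with a loopless algorithm in $O(n)$ space and a ranking algorithm that uses $O(n^2)$ arithmetic operations. They asked whether their results extend to smaller $k$, and whether they extend to multisets.

Much has been done since. Holroyd, Ruskey and Williams \cite{HRW} found further cycles for sets with $k=n-1$, again with fast generation and decoding. Chang, Diao and Wang \cite{CDW} gave efficient constructions for the $k$-permutations of a set. Bitstrings of fixed weight and of a range of weights were treated in \cite{RSW,SWW}. Sawada and Williams \cite{SW} constructed a shorthand cycle for every multiset, in constant \emph{amortized} time per symbol.

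Decoding has lagged behind. Kociumaka, Radoszewski and Rytter \cite{KRR} decoded the lexicographically least de Bruijn cycle, and Gabri\'c, Imam, Janik-Jones and Sawada \cite{GIJS} recently extended this to strings with a one-sided bound on their weight. According to \cite{GIJS}, the only cycles known to be efficiently decodable before that work were certain de Bruijn cycles and shorthand cycles for sets. In particular, they note that no efficient decoding is known for the shorthand cycles of fixed-weight bitstrings, which is the case $t=2$, $k=n-1$.

We obtain loopless generation and efficient decoding together, for all $M$ and all $k<n$.

\begin{theorem}\label{thm:main}
Let $M$ be a multiset of size $n$ with $t$ distinct symbols, and let $1\le k<n$. There is an explicit universal cycle $U$ for the $k$-permutations of $M$ with the following properties.
\begin{enumerate}
\item[(a)] After $O(k)$ initial steps, $U$ can be generated in constant worst-case time per symbol, using $O(k)$ words of working space.
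\item[(b)] $U$ can be ranked and unranked in time polynomial in $k$ and $t$.
\item[(c)] If $M$ is a set, then ranking takes $O(k^2)$ and unranking takes $O(k^2\log n)$ arithmetic operations.
\end{enumerate}
\end{theorem}

Here a word has $O(\log n)$ bits, the numbers $n_c$ are read-only input, and all constants are absolute. The operations in (c) are on integers of $O(k\log n)$ bits. The range of $k$ cannot be enlarged: if $k=n$, then each window forces the next to be a rotation of it, so there is no universal cycle unless all permutations of $M$ are rotations of one string. The space bound is optimal for sets, since a generator must pass through $n!/(n-k)!\ge(n/3)^k$ different states.

We use the classical method of joining rotation classes along a tree; see \cite{GSWW,SSTW} for general accounts. What is new is the tree, which imitates insertion sort, and the choice of a representative for each class, which is not the usual lexicographically least rotation. Section 2 gives the construction and Section 3 the loopless algorithm. In Section 4 we compute the sizes of subtrees and deduce (b) and (c). Section 5 lists some open problems.

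\section{An explicit construction}

For $k=1$ the cycle $01\cdots(t-1)$ will do, so assume that $2\le k<n$. Let $W$ be the set of $k$-permutations of $M$. The symbols of a string called $\alpha$ are always written $a_1a_2\cdots a_k$. We write $\per(\alpha)$ for the number of distinct rotations of $\alpha$, and call $\alpha$ \emph{periodic} if $\per(\alpha)<k$.

\subsection{A tree on all $k$-permutations}

The elements of $M$ not used by $\alpha\in W$ are its \emph{spares}. Let $\mu=\mu(\alpha)$ be the least spare. Let $\mu'=\mu'(\alpha)$ be the second least, counted with multiplicity, with $\mu'=\infty$ if $k=n-1$. The prefix $a_1\cdots a_h$ is \emph{settled} if
\[
a_1\le a_2\le\cdots\le a_h\le\mu .
\]
Equivalently, it lists in order the $h$ least elements of $M-\{a_{h+1},\ldots,a_k\}$. Exactly one string is settled in its entirety. We call it the \emph{root} $\omega$.

For $\alpha\ne\omega$, the \emph{pivot} is the least $j$ for which $a_1\cdots a_j$ is not settled. Then either $a_j>\mu$, and we call $\alpha$ \emph{high}, or $a_j<a_{j-1}\le\mu$, and we call $\alpha$ \emph{low}. The root is given the pivot $k+1$. Our rule is this:
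\begin{quote}
\emph{The parent of $\alpha\neq\omega$ is obtained by replacing the symbol at the pivot by the least spare.}
\end{quote}
When every $n_c\geq k$, this replaces the first nonzero symbol by $0$. For bitstrings that is the rule behind the Grandmama de Bruijn cycle \cite{DHSWW,SSTW}.

\begin{lemma}\label{lem:tree}
The rule defines a tree on $W$ with root $\omega$ and height less than $k^2+k$. If $\alpha$ has pivot $j$, then its children with pivot $i$ are as follows.
\begin{enumerate}
\item[(H)] If $i<j$, replacing $a_i$ by any larger spare gives a high child.
\item[(L)] If $i\geq 2$, $a_1\le\cdots\le a_i\le\mu'$ and $a_{i-1}>\mu$, replacing $a_i$ by $\mu$ gives a low child. In this case $i>j$, and $\alpha$ is not low.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be the parent of a string with pivot $i$. Then $a_1\le\cdots\le a_i$, and every spare of $\alpha$ is at least $a_i$, except perhaps the symbol just released. If the child is high, that symbol exceeds $a_i$, so $a_1\cdots a_i$ is settled and we have (H). If the child is low, that symbol is less than $a_{i-1}$, so it is $\mu(\alpha)$ and we have (L). Conversely, the strings described in (H) and (L) have least spare $a_i$ and pivot $i$. In (L) the prefix $a_1\cdots a_{i-1}$ is nondecreasing but not settled, which gives the last assertion.

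Passing from a high string to its parent increases the pivot and does not shorten the longest nondecreasing prefix. Passing from a low string to its parent lengthens that prefix. So there are fewer than $k$ steps of the second kind, and at most $k$ consecutive steps of the first kind, before we reach $\omega$.
\end{proof}

We order the children of a node by pivot, and those with equal pivots by the symbol at the pivot.

\subsection{Leaders}

We want one string from each rotation class, chosen so that the parent of a chosen string is again chosen. Lexicographically least rotations fail: when the only spare is $1$, the parent of $010101$ is $011101$. We shall instead compare rotations one symbol at a time.

The \emph{pattern} $b_c(\alpha)$ is the bitstring obtained from $\alpha$ by deleting the symbols less than $c$, writing $0$ for $c$, and writing $1$ for each larger symbol. Thus the patterns of $0102$ are $0101$, $01$ and $0$. A string is determined by its patterns.

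Let $\run(b)$ be the number of leading zeros of a bitstring $b$. For bitstrings of equal length, say that $b$ is \emph{smaller} than $b'$ if $\run(b)>\run(b')$, or if the runs are equal and the reversal of $b$ lexicographically precedes the reversal of $b'$. Two strings of length $k$ are compared at the least $c$ for which their patterns differ; these two patterns have equal length. A \emph{leader} is a string that is the smallest of its rotations.

Among the $k$ rotations, consider those that preserve the set of positions of each symbol less than $c$ in $\alpha$. Let $d_c=d_c(\alpha)$ be their number, so that $d_0=k$ and $d_t=k/\per(\alpha)$. They are the rotations by multiples of $k/d_c$, and they rotate $b=b_c(\alpha)$ by multiples of $|b|/d_c$. The $d_c-1$ nontrivial ones give the \emph{rivals} of $b$. We refer to a rival by the position $s\geq2$ of $b$ at which it starts. Directly from the definitions,
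\begin{equation}\label{eq:leader}
\begin{split}
&\alpha\text{ is a leader if and only if no pattern has a smaller rival, and}\\
&d_{c+1}=1+(\text{the number of rivals equal to }b_c(\alpha)).
\end{split}
\end{equation}
A leader is \emph{decided at $c$} if $d_{c+1}=1$; it is then aperiodic. We shall use (\ref{eq:leader}) mostly as follows. If $\beta$ has the same patterns $b_0,\ldots,b_{c-1}$ as some leader, and $b_c(\beta)$ is smaller than all of its rivals, then $\beta$ is a leader decided at $c$.

A leader $\alpha$ has three simple properties.
\begin{enumerate}
\item[(P1)] It begins with its least symbol. Indeed, for that symbol $c$ we have $d_c=k$, which forces $\run(b_c(\alpha))\ge1$.
\item[(P2)] If $b=b_c(\alpha)$ contains a $1$, then the run of a rival starting at $s$ is ended by a $1$ in a position $\ge s$ of $b$. Otherwise that run would wrap around and exceed $\run(b)$.
\item[(P3)] Suppose that $\alpha$ contains a symbol less than $c$, and that $a_1\cdots a_i$ consists of symbols less than $c$ followed by one or more symbols that are at least $c$. Then every rival of $b_c(\alpha)$ starts after the bits that come from $a_1\cdots a_i$.
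\end{enumerate}
To see (P3), let $q=k/d_c<k$. By (P1), $a_{q+1}=a_1<c$. If $i>q$, then $a_1,\ldots,a_{q+1}$ are all less than $c$, and hence so is every symbol of $\alpha$, which is false. So $i\le q$.

The next two lemmas say that a leader survives lowering or raising the symbol that follows a nondecreasing prefix. Each is a little stronger than we need here, for use in Section 3.

\begin{lemma}\label{lem:lower}
Let $\alpha$ be a leader with $a_1\le\cdots\le a_{j-1}\le c<a_j$, and suppose that $a_j,\ldots,a_i\ge c$, where $i\ge j$. Obtain $\beta$ by replacing $a_j\cdots a_i$ by a nondecreasing string of the same length that begins with $c$. Then $\beta=c^k$, or $\beta$ is a leader decided at $c$.
\end{lemma}

\begin{proof}
The patterns below $c$ do not change, so we may assume $d_c>1$. Let $b=b_c(\alpha)$ and $r=\run(b)$; bit $r+1$ comes from $a_j$. The pattern $b'=b_c(\beta)$ results from overwriting a prefix of $b$ by $0^{r'}1^{\ell}$, where $r'>r$ and $\ell\ge0$. By (P2), a rival that starts beyond this prefix has the same run as before, which is at most $r$. A rival that starts within the prefix has a shorter run than $b'$, provided that $b'$ contains a $1$. In that case we are done.

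If $b'$ contains no $1$, then by (P2) no rival starts beyond the prefix. By (P3) there is no symbol less than $c$, so $\beta=c^k$.
\end{proof}

\begin{lemma}\label{lem:raise}
Let $\alpha$ be a leader with $a_1\le\cdots\le a_{j-1}>a_j=c$, and obtain $\beta$ by replacing $a_j$ by a larger symbol.
\begin{enumerate}
\item[(a)] The string $\beta$ is a leader decided at $c$.
\item[(b)] Let $1<i<j$ and $a_{i-1}>c$, and obtain $\gamma$ from $\beta$ by replacing $a_i$ by $c$. Then $b_c(\gamma)$ is smaller than all of its rivals, with one possible exception when $c$ is the least symbol of $\alpha$ and $\run(b_c(\alpha))=1$. The exception is the rival that starts at the new $0$, and its run is $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $b=b_c(\alpha)=v_1\cdots v_m$ and let $v_x$ come from $a_j$. Then $v_1\cdots v_x=0^r1^\ell0$ with $\ell\ge1$. Let $b'$ be $b_c(\beta)$ or $b_c(\gamma)$. It has run $r$, has a $1$ in position $x$, and agrees with $b$ after position $x$.

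Consider a rival that starts at $s>x$. By (P2) its run is the same for $b'$ as for $b$, and we may assume that this run is $r$. Since $\alpha$ is a leader, the first $s-x$ bits of the two reversals satisfy
\[
v_{s-1}v_{s-2}\cdots v_x\ \ge\ v_mv_{m-1}\cdots v_{m-s+x+1}
\]
lexicographically. On passing to $b'$, the last bit on the left changes from $0$ to $1$ and no other displayed bit changes. So $b'$ is smaller than this rival.

By (P3), rivals that start at $s\le x$ exist only if $c$ is the least symbol of $\alpha$, and then $r\ge1$ by (P1). Those that start inside the leading run, or at a $1$, have run less than $r$. This leaves only the rival that starts at the new $0$ in (b). That $0$ is followed by a $1$, so this rival too is larger than $b'$ unless $r=1$.
\end{proof}

A child differs from its parent in one position. Call the smaller of the two symbols in that position the \emph{level} of the child.

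\begin{corollary}\label{cor:subtree}
If a leader in $W-\{\omega\}$ has level $c$, then its parent is a leader decided at $c$, or is $\omega=0^k$. Hence the leaders in $W$ form a subtree $T$ containing $\omega$, and every periodic node of $T$ other than $\omega$ is a leaf of $T$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:raise}(a) to a low string, and Lemma \ref{lem:lower} with $i=j$ and $c=\mu$ to a high one. If in the second case the parent is $c^k$, then no symbol less than $c$ is used or spare, so $c=0$.
\end{proof}

\subsection{The cycle}

Write $\rot{\alpha}{i}=a_{i+1}\cdots a_ka_1\cdots a_i$, taking positions modulo $k$. For a node $\alpha$ of $T$ with pivot $j$, define a list $L(\alpha)$ as follows.

\begin{center}
\fbox{\parbox{.92\linewidth}{
\begin{tabbing}
XX \= XXX \= XXX \kill
\> \textbf{for} $i=j+1,\ j+2,\ \ldots,\ j+\per(\alpha)$ (modulo $k$) \textbf{do} \\
\> \> append $\rot{\alpha}{i-1}$; \\
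\> \> append $L(\beta)$ for each child $\beta$ in $T$ with pivot $i$, in order; \\
\> \textbf{od}
\end{tabbing}}}
\end{center}

For the root we use $j=k$ here, or $j=k-1$ if $\omega=0^k$. Let $U$ be the circular string formed by the first symbols of the strings in $L(\omega)$. Table \ref{tab:example} shows the tree $T$ that produces (\ref{eq:example}).

\begin{table}[ht]
\begin{tabular}{cccccr}
leader & $\mu$ & pivot & type & parent & rank \\ \hline
0011 & 2 & 5 & root & & 0 \\
0211 & 0 & 2 & high & 0011 & 4 \\
0021 & 1 & 3 & high & 0011 & 8 \\
0101 & 2 & 3 & low & 0121 & 12 \\
0121 & 0 & 2 & high & 0021 & 14 \\
0012 & 1 & 4 & high & 0011 & 18 \\
0102 & 1 & 3 & low & 0112 & 22 \\
0112 & 0 & 2 & high & 0012 & 26
\end{tabular}
\medskip
\caption{The tree $T$ for $M=\{0,0,1,1,2\}$ and $k=4$.}
\label{tab:example}
\end{table}

\begin{theorem}\label{thm:cycle}
The string $U$ is a universal cycle for the $k$-permutations of $M$, and $L(\omega)$ is the list of its successive windows.
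\end{theorem}

\begin{proof}
The loop for $\alpha$ lists each rotation of $\alpha$ once. It also meets each child in $T$ once. This is clear if $\alpha$ is aperiodic or a leaf, and the children of $0^k$ in $T$ are the strings $0^{k-1}c$ with $c>0$, which have pivot $k$. So $L(\omega)$ contains each member of $W$ once.

We show by induction that in the circular list $L(\alpha)$, the last $k-1$ symbols of each string are the first $k-1$ symbols of the next. Let $v=a_{i+1}\cdots a_ka_1\cdots a_{i-1}$. Then $\rot{\alpha}{i-1}$ ends with $v$, and $\rot{\alpha}{i}$ begins with $v$. A child $\beta$ with pivot $i$ agrees with $\alpha$ outside position $i$. Hence the first string $\rot{\beta}{i}$ of $L(\beta)$ begins with $v$, and by induction its last string ends with $v$. Finally, the list closes up because $\rot{\alpha}{j+\per(\alpha)}=\rot{\alpha}{j}$.
\end{proof}

When $k=n-1$, appending the spare to each window lists the permutations of $M$ so that each arises from the previous one by the rotation $\sigma_n=(1\ 2\ \cdots\ n)$ or $\sigma_{n-1}=(1\ 2\ \cdots\ n{-}1)$. For a set, this is a Hamilton cycle in the directed Cayley graph studied in \cite{RW}.

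\section{A loopless algorithm}

We output the \emph{last} symbol of each window, which gives the same circular string. The recursion needs no stack, because parents can be computed. We keep a current node $\alpha$ of $T$, initially $\omega$, and sweep a position $i$ through $1,2,\ldots,k$ repeatedly. One sweep is a \emph{lap}. At position $i$ we do the following.

\begin{center}
\fbox{\parbox{.92\linewidth}{
\begin{enumerate}
\item[1.] If $i$ is the pivot of $\alpha$, let the candidates be the later siblings of $\alpha$ in $T$ with pivot $i$, and replace $\alpha$ by its parent (an \emph{ascent}). Otherwise let the candidates be the children of $\alpha$ in $T$ with pivot $i$.
\item[2.] Take the candidates $\beta$ in order. If $\beta$ is periodic, output $\per(\beta)$ of its symbols, circularly from position $i$. If $\beta$ is aperiodic, replace $\alpha$ by $\beta$ (a \emph{descent}) and go to step 3.
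\item[3.] Output $a_i$.
\end{enumerate}}}
\end{center}

We stop when a lap ends at $\omega$. Since periodic children are leaves, and no child has the same pivot as its parent, this follows the circular list $L(\omega)$, finishing with the window $\omega$. If $\omega=0^k$, the first $k-1$ outputs are surplus zeros and are discarded.

Our aim is to carry out each lap in time $O(k)$. Along with $\alpha$ we keep its \emph{index}, the list of pairs $(a_i,i)$ in increasing order. It can be updated in time $O(k)$ after a symbol changes. At most $k$ symbols have no spare copy. So in time $O(k)$ the index yields the $k$ least spares (or all of them, if there are fewer), the greatest spare $\nu$, and the least spare above any given symbol.

\begin{lemma}\label{lem:test}
Given a string and its index, we can test in time $O(k)$ whether it is a leader. If it is, we also find its period and, if it is aperiodic, the least symbol at which it is decided.
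\end{lemma}

\begin{proof}
We apply (\ref{eq:leader}) to the symbols $c$ that occur in the string, in increasing order. For the other symbols all rivals tie, as they do for the greatest symbol that occurs. Keep the positions of the symbols $\ge c$ in a circular doubly linked list, with first position $f$. Let $c$ occur $z$ times, and put $d=d_c$ and $q=k/d$. The rivals start at the list entries $f+q,f+2q,\ldots$. By traversing the maximal blocks of $c$'s in the list, we find the runs of the pattern and all its rivals in time $O(z+d)$.

The rotations in question preserve the deleted positions. So in comparing reversals we may restore those positions as $1$'s. Cut the reversed string into $d$ blocks of length $q$. Encode each block by the increasing list of the offsets in $\{1,\ldots,q\}$ at which $c$ occurs, followed by $q+1$. This encoding preserves lexicographic order and has total length $z+d$, and the rivals correspond to its rotations at block boundaries. A string can be compared with all of its rotations in linear time, by the $Z$-algorithm \cite[Chapter 1]{Gusfield} applied to its square.

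Thus $c$ costs $O(z+d)$. For the first symbol $d=k$. For each later one, $d$ divides the number of occurrences of the previous symbol. The total is $O(k)$.
\end{proof}

A node may have many children that are not leaders, and we cannot afford to test them all.

\begin{lemma}\label{lem:next}
Let $\alpha$ be the root or an aperiodic node of $T$. Then $\alpha$ has at most three periodic children in $T$. Its first child in $T$ after any given pair (pivot, symbol) can be found in time $O(k)$.
\end{lemma}

\begin{proof}
This is clear for $\alpha=0^k$. Otherwise let $e$ be the least symbol at which $\alpha$ is decided, and consider the children listed in Lemma \ref{lem:tree}. Those of level less than $e$ are not leaders, by Corollary \ref{cor:subtree}. Those of level greater than $e$ share the patterns $b_0,\ldots,b_e$ with $\alpha$, so they are aperiodic leaders.

It remains to treat level $e$. Put $b=b_e(\alpha)$ and $r=\run(b)$. The pattern $b$ has a rival and equals none, so it contains both bits. A child of level $e$ has the same lower patterns as $\alpha$, and its pattern $b'$ at $e$ differs from $b$ in one position $x$.

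\emph{High children.} Here $x\le r$ and $\run(b')=x-1$. Rivals that start at or before $x$ have shorter runs. By (P2), rivals that start after $x$ have the same runs as for $b$. Let $\rho(x)$ be the longest of these, or $-1$ if there are none. The child is an aperiodic leader if $x-1>\rho(x)$, and is not a leader if $x-1<\rho(x)$. As $\rho$ is nonincreasing, equality holds for at most one $x$.

At that position, if one child is a leader, then every child with a smaller symbol there is an aperiodic leader, by Lemma \ref{lem:lower}. (The second child cannot be constant, since the pivot would then be $1$ and the first child would violate (P1).) So the leaders form an initial segment of the children at this position, and only the last of them can be periodic.

\emph{Low children.} There is at most one for each $x$, and $b'$ begins with $0^r1^{x-r-1}0$, where $x\ge r+2$. Suppose first that $e$ is the least symbol of $\alpha$ and that $r=1$. Let $\tau(x)$ be the number of trailing $1$'s of $b'$, a nonincreasing function of $x$. The rival that starts at $x$ begins with $0$ and ends with $01^{x-2}$. If $x-2<\tau(x)$, it is smaller than $b'$, and the child is not a leader. At most one child has $x-2=\tau(x)$. Call the children with $x-2>\tau(x)$ \emph{ordinary}. If $e$ is not the least symbol or $r\ne1$, call all low children of level $e$ ordinary.

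If an ordinary child is a leader, then every earlier ordinary child is an aperiodic leader. This follows from Lemma \ref{lem:raise}(b), because the inequality $x-2>\tau(x)$ disposes of the exceptional rival. So the leaders again form an initial segment, of which only the last member can be periodic.

The values of $\rho$ and $\tau$ take one scan to compute. They determine the status of all children outside three groups: the high children with $x-1=\rho(x)$, the low child with $x-2=\tau(x)$, and the ordinary children. Each group contains at most one periodic leader. In each group it suffices to apply Lemma \ref{lem:test} to the first member after the given pair.
\end{proof}

\begin{lemma}\label{lem:lap}
Each lap can be carried out in time $O(k)$.
\end{lemma}

\begin{proof}
We use Lemma \ref{lem:next} at the start of the lap, and again after each ascent, descent and periodic child. In this way each node that is current during the lap costs $O(k)$.

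After a descent at position $i$, or an ascent from a low string at position $i$, the current node has pivot at most $i$. By Lemma \ref{lem:tree}, the only move that remains possible in this lap is one descent to a low child. So the moves of a lap are a sequence of ascents from high strings, followed by at most two others. We must speed up that first sequence.

Suppose that it begins with an ascent from $\alpha_0$ at position $j$, and that no descent occurs at $j$. Put $c=\mu(\alpha_0)$. After finishing position $j$ we run the following loop, in which $\mu$ and $\nu$ are the least and greatest spares of the current string.

\begin{center}
\fbox{\parbox{.92\linewidth}{
\begin{tabbing}
XX \= XXX \= XXX \kill
\> $i\leftarrow j+1$; \\
\> \textbf{while} $i\le k$ \textbf{and} $a_i\ge\nu$ \textbf{do} \\
\> \> exchange $a_i$ with the spare $\mu$;\ \ \textsf{output}($a_i$);\ \ $i\leftarrow i+1$; \\
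\> \textbf{od}
\end{tabbing}}}
\end{center}

The prefix $a_1\cdots a_{i-1}$ is settled throughout. Suppose that $a_i\ge\nu$. If $a_i=\mu$, then $i$ precedes the pivot, no child has pivot $i$, and the exchange does nothing. If $a_i>\mu$, then $\alpha$ is high with pivot $i$, it has no later sibling with that pivot, and the exchange is the ascent. So the loop agrees with steps 1--3.

Suppose that the loop stops at $i\le k$. If $a_i<a_{i-1}$, then an ascent from a low string follows. Otherwise obtain $\beta$ by replacing $a_i$ by the least larger spare. This is the first child with pivot $i$ if $a_i\le\mu$, and the next sibling if $a_i>\mu$. In positions $j,\ldots,i$, the symbols of $\alpha_0$ are at least $c$, while those of $\beta$ are nondecreasing, begin with $c$ and end above $c$. Elsewhere the two strings agree. By Lemma \ref{lem:lower}, $\beta$ is an aperiodic leader, so a descent follows. In both cases the sequence of ascents from high strings is over. Hence only a bounded number of nodes are current outside the loop.

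To implement the loop, first put the $k$ least spares, or all of them if there are fewer, in a sorted queue. Each iteration takes $\mu$ from the front. The released symbol becomes the new $\nu$ and joins the back. There are fewer than $k$ iterations, so spares left out of the queue are never needed. The symbols written are nondecreasing, so one merge repairs the index afterwards. The whole loop therefore costs $O(k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The root and its index are found in time $O(k)$. Each lap takes $O(k)$ time and space, and each lap after the first produces at least $k$ symbols. Compute the first two laps into a buffer. From then on, while one buffer is being output, compute the next lap into a second buffer, performing a sufficiently large constant number of operations per symbol output.
\end{proof}

\section{Further properties}

The \emph{rank} of a string is its position in $L(\omega)$, counted from $0$. To compute ranks we need the lengths of the lists $L(\alpha)$.

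\subsection{How large is a subtree?}

Give each leader $\beta$ the \emph{weight} $\per(\beta)$, and give all other strings weight $0$. Then the length of $L(\alpha)$ is the total weight of the descendants of $\alpha$, itself included, in the tree on all of $W$.

The \emph{cylinder} $C_h(\alpha)$ is the set of strings in $W$ that end with $a_{h+1}\cdots a_k$. Exactly one of its members, the \emph{top}, has a settled prefix of length $h$. Every other member has pivot at most $h$, so its parent is in the cylinder. Thus a cylinder is a connected part of the tree, and all its members descend from its top.

\begin{lemma}\label{lem:cylinders}
The descendants of any $\alpha\in W$ form a disjoint union of at most $k^2+1$ cylinders, which can be listed in polynomial time.
\end{lemma}

\begin{proof}
For the root there is the single cylinder $W$. Otherwise let $j$ be the pivot, so that $\alpha$ is the top of $C=C_{j-1}(\alpha)$. Suppose that $\beta\notin C$ has its parent $\gamma=g_1\cdots g_k$ in $C$. Then $\beta$ has pivot $i\ge j$. If $\beta$ were high, then $g_1\cdots g_j$ would be settled, so $\gamma$ would be the top $\alpha$, whose prefix of length $j$ is not settled. So $\beta$ is low, and
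\begin{equation}\label{eq:gamma}
g_1\le\cdots\le g_j\le\mu'(\gamma).
\end{equation}

If $\alpha$ is low, this is impossible, because $g_j=a_j<a_{j-1}\le\max(g_1,\ldots,g_{j-1})$. Hence the descendants of a low string form a single cylinder.

In general, then, the descendants of $\alpha$ consist of $C$ and one cylinder for each $\beta$ as above. By (\ref{eq:gamma}), the prefix $g_1\cdots g_{j-1}$ lists in order all but one of the $j$ least elements of $M-\{a_j,\ldots,a_k\}$. So there are at most $j$ choices for $\gamma$, and each has at most $k$ low children.
\end{proof}

Weighing a cylinder is where the one-symbol-at-a-time definition of a leader pays off, since it reduces the problem to bitstrings. The next proof adapts the approach to ranking necklaces used in \cite{KRR}: count the strings all of whose rotations lie on one side of a threshold, and apply M\"obius inversion.

\begin{lemma}\label{lem:binary}
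Let $d'\mid d\mid m$, where $m\geq 1$. Call a bitstring $b$ of length $m$ \emph{good} if it has $z$ zeros, none of its $d$ rotations by multiples of $m/d$ is smaller than $b$, and exactly $d'$ of them equal $b$. The good strings with a given suffix can be counted in time polynomial in $m$.
\end{lemma}

\begin{proof}
The bitstrings with a given run and a given suffix form an interval in our order, and its ends are found by filling the free positions with $0$'s or with $1$'s. So it suffices to count the good strings that are not smaller than a given $u=u_1\cdots u_m$.

Put $r=\run(u)$ and $p=m/d$. A bitstring is smaller than $u$ exactly when it begins with $0^{r+1}$, or it begins with $0^r$ and ends with $0u_{i+1}\cdots u_m$ for some $i$ with $u_i=1$. Therefore none of the $d$ rotations of $b$ is smaller than $u$ exactly when $\cdots bbb\cdots$ avoids the following factors:
\begin{itemize}
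\item $0^{r+1}$ starting at a position $\equiv1\pmod p$, if $r<m$;
\item $0u_{i+1}\cdots u_m0^r$ starting at a position $\equiv i\pmod p$, for each $i$ with $u_i=1$.
\end{itemize}
These factors have length at most $m$. Take the usual matching automaton \cite{AC}, whose state is the longest suffix of the text that is a prefix of one of the factors. It has $O(m^2)$ states. The state tells us which factors have just ended, and it depends only on the last $m$ bits read. It follows that each nonempty bitstring labels exactly one closed walk.

For $f\mid d$, let $F(f)$ be the number of $b$ with $z$ zeros that avoid the factors and are $f$-th powers. This is the number of closed walks of length $m/f$, a multiple of $p$, that have $z/f$ zeros and never complete a factor at its forbidden position modulo $p$. We count them by dynamic programming on the initial state, current state, length and number of zeros.

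Let $G(f)$ be the number of $b$ with $z$ zeros that avoid the factors and are fixed by exactly $f$ of the $d$ rotations. Then $F(f)=\sum_{f\mid f'\mid d}G(f')$, and M\"obius inversion gives $G(d')$. The strings counted by $G(d')$ fall into orbits of size $d/d'$, each with one good member. The required number is $G(d')\,d'/d$.
\end{proof}

\begin{lemma}\label{lem:weight}
The weight of a cylinder can be computed in time polynomial in $k$ and $t$.
\end{lemma}

\begin{proof}
Let $\eta$ be the suffix that defines the cylinder. Taking patterns gives a bijection from $W$ to the sequences of bitstrings $b_0,\ldots,b_{t-1}$ in which $|b_0|=k$, the length of $b_{c+1}$ is the number of $1$'s in $b_c$, each $b_c$ has at most $n_c$ zeros, and $b_{t-1}$ has no $1$. A string ends with $\eta$ if and only if each $b_c$ ends with $b_c(\eta)$.

Let $B_c(m,z,d,d')$ be the count in Lemma \ref{lem:binary} for the suffix $b_c(\eta)$. For $m=0$, let it be $1$ if $b_c(\eta)$ is empty and $d'=d$, and $0$ otherwise. For $0\le m\le k$ and $d\mid\gcd(m,k)$ define
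\[
A_c(m,d)=\sum_{z=0}^{\min(m,n_c)}\ \sum_{d'\mid\gcd(d,z)}B_c(m,z,d,d')\,A_{c+1}(m-z,d'),
\]
with $A_t(0,d)=k/d$, and $A_t(m,d)=0$ for $m>0$. By (\ref{eq:leader}), $A_c(m,d)$ is the weighted number of ways to choose the patterns $b_c,\ldots,b_{t-1}$ of a leader in the cylinder, given that $|b_c|=m$ and $d_c=d$. The weight of the cylinder is $A_0(k,k)$.
\end{proof}

\subsection{Ranking and unranking}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
The list $L(\alpha)$ is made of at most $k$ single strings and at most $kt$ sublists $L(\beta)$. Their order is known from Lemmas \ref{lem:tree} and \ref{lem:test}, and their lengths from Lemmas \ref{lem:cylinders} and \ref{lem:weight}.

To rank a string, find its leader by comparing its rotations, and follow parents to the root. At each node on this path, add the lengths of the pieces that precede the piece containing the string. To unrank, start at the root and repeatedly enter the piece that contains the given position. By Lemma \ref{lem:tree}, both procedures visit at most $k^2+k$ nodes.
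\end{proof}

\subsection{The rank as a sum}

Now let $M=\{0,1,\ldots,n-1\}$. Every string is aperiodic, and the leaders are the strings that begin with their least symbol. Each lap spells out the node at which it ends, so $U$ is a concatenation of the leaders. For $n=4$ and $k=3$ it is
\[
012\ 032\ 132\ 013\ 021\ 031\ 023\ 123 .
\]
By the definition of $L$, the leaders in a subtree appear in this order: the subtrees of the low children, then the node itself, then the subtrees of the high children. (Compare the right--current--left traversals of \cite{SSTW}.) The same rule defines an order $\prec$ on the whole of $W$.

Fix $\alpha\in W$ and $1\leq j\le k$. Let $r_1<\cdots<r_N$, with $N=n-k+j$, be the symbols not among $a_{j+1},\ldots,a_k$, and define $x_j$ by $a_j=r_{x_j}$. Put $g_j=\min(a_{j+1},\ldots,a_k)$, with $g_k=n$. Starting from $y_0=1$, let
\[
y_j=\begin{cases}x_j+1&\text{if }x_j\le j,\\ y_{j-1}&\text{if }x_j=j+1,\\ 1&\text{if }x_j>j+1.\end{cases}
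\]
Writing $u=\min(g,x)$, let $S_1(g,x)=u$, and for $j\ge2$ let
\[
S_j(g,x)=(j-2)!\left[x\tbinom{N-1}{j-1}-\tbinom Nj+\tbinom{N-u}{j}-(x-u)\tbinom{N-1-u}{j-1}\right].
\]
Finally, put $D_j(g,x)=S_j(g,j)-S_j(g,x-1)$.

\begin{theorem}\label{thm:sum}
If $M$ is a set and $\alpha$ is a leader, then $\rank(\alpha)=k\sum_{j=1}^kR_j$, where
\[
R_j=\begin{cases}
D_j(g_j,y_j)+\sum_{h=x_j}^{j-1}D_h(g_j,x_j)&\text{if }x_j\le j,\\[2pt]
D_j(g_j,y_j)&\text{if }x_j=j+1,\\[2pt]
S_j(g_j,x_j-1)&\text{if }x_j>j+1.
\end{cases}
\]
\end{theorem}

\begin{proof}
We show by induction on $j$, for every $\alpha\in W$, that $R_j$ counts the leaders in $C_j(\alpha)-C_{j-1}(\alpha)$ that precede $\alpha$. Write $g=g_j$ and $\eta=a_{j+1}\cdots a_k$. Split $C_j(\alpha)$ into the cylinders $K_1,\ldots,K_N$, where $K_x$ has suffix $r_x\eta$.

First, $S_j(g,x)$ is the number of leaders in $K_1\cup\cdots\cup K_x$. This is clear for $j=1$. For $j\ge2$, the first $j-1$ symbols of a leader in $K_\ell$ must include one of the $\min(g,\ell-1)$ symbols that are less than everything in $r_\ell\eta$, and the least of them must come first. So $K_\ell$ contains
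\[
(j-2)!\left[\tbinom{N-1}{j-1}-\tbinom{N-1-\min(g,\ell-1)}{j-1}\right]
\]
leaders, and summing over $\ell\le x$ gives $S_j(g,x)$. Consequently $D_j(g,x)$ counts the leaders in $K_x\cup\cdots\cup K_j$.

For $x\le j+1$, let $\delta_x$ be the string $r_1\cdots r_{j+1}\eta$ with $r_x$ deleted. The top of $C_j(\alpha)$ is $\delta_{j+1}$, and it lies in $K_j$. The strings $\delta_1,\ldots,\delta_j$ lie in $K_{j+1}$, and they are the strings $\delta_x$ that belong to that cylinder. The parent rule gives three facts:
\begin{itemize}
\item for $x\le j$, the string $\delta_x$ is a high child of $\delta_{x+1}$;
\item for $x>j$, the top of $K_x$ is a high child of $\delta_{j+1}$ with pivot $j$;
\item for $x<j$, the top of $K_x$ is the low child of $\delta_x$ with pivot $j$.
\end{itemize}
Thus $\delta_{j+1}\prec\delta_j\prec\cdots\prec\delta_1$. Moreover, $C_j(\alpha)$ is ordered as $K_j,K_{j+1},\ldots,K_N$, with each $K_x$ for $x<j$ inserted immediately before $\delta_x$. It follows by induction on $j$ that $y_j$ is the least $x$ with $\delta_x\preceq\alpha$. The formula for $R_j$ is now immediate when $x_j\ge j$.

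Let $x=x_j<j$. The leaders to be counted are those in $K_{x+1},\ldots,K_j$, which number $D_j(g,y_j)$, and those in $K_{j+1}$ that precede $\delta_x$. By induction, the latter number $R_1+\cdots+R_{j-1}$ evaluated at $\delta_x$. For that string, $x_h=h$ and $R_h=0$ when $h<x$. When $x\le h<j$ it has $x_h=h+1$ and $y_h=x$, so $R_h=D_h(\min(g,r_{h+2}),x)$. This equals $D_h(g,x)$, because $r_{h+2}>h$.
\end{proof}

For the leader $031$ in the example, $(R_1,R_2,R_3)=(0,1,4)$, and the rank is $15$.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Tabulate the factorials up to $k!$ and the numbers $\binom{n-a}{b}$ with $a\le\min(2k,n)$ and $b\le k$, in $O(k^2)$ operations. Then each $R_j$ takes $O(k)$ operations, so a leader is ranked in $O(k^2)$. For any other string $\rot{\alpha}{i}$, complete the lap from node $\alpha$ and position $i+1$, which costs $O(k^2)$ by Lemma \ref{lem:next}. If the lap ends at $\beta$, the rank is $\rank(\beta)-(k-i)$ modulo $|W|$.

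To unrank, it suffices to find the one or two consecutive leaders that cover the window. We determine the symbols of a leader $\alpha$ from right to left, knowing at stage $j$ how many leaders of $C_j(\alpha)$ precede it. For $x\ne j+1$, the leaders of $K_x$ form an interval. Its offset is the value of $R_j$ for $x_j=x$, and its length is $S_j(g_j,x)-S_j(g_j,x-1)$. The offsets are monotone on each side of $x=j+1$. So binary search finds the interval that contains $\alpha$, or shows that $x_j=j+1$ and determines $y_j$. We subtract $R_j$ and continue. Each stage takes $O(k\log n)$ operations.
\end{proof}

\section{Final remarks, open problems}

Theorem \ref{thm:main} carries the explicit construction, the loopless algorithm and the efficient ranking of \cite{RW} over to every multiset and every $k<n$. Several questions remain.

\begin{itemize}
\item We have not tried to optimize the polynomial in Theorem \ref{thm:main}(b). Can every multiset be handled with $O(k^2)$ arithmetic operations, as sets are?
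\item Our decoding algorithm applies to the cycle built here. Can the cool-lex cycle of Sawada and Williams \cite{SW} also be decoded in polynomial time?
\item Suppose that each symbol has a lower bound as well as an upper bound on its number of occurrences. Cylinders need no longer be connected by changes of one symbol. Is there a loopless and decodable universal cycle whenever a universal cycle exists?
\end{itemize}

\end{document}
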